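\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\la}{\Lambda_Q}
\newcommand{\mph}{\mu_{\Phi}}
\newcommand{\mo}{\mu_{\Phi,0}}
\newcommand{\nd}{\overline N_c}
\newcommand{\ov}{\overline}
\newcommand{\lym}{\Lambda_{SYM}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}{\bf\large Mass spectra in ${\cal N}=1$ SQCD with additional colorless fields.\\
Bounds without a dynamical scenario}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We study $SU(N_c)$ SQCD with $N_c<N_F<3N_c/2$ flavors of mass $m_Q\ll\la$, coupled to $N_F^2$ colorless fields $\Phi$ with mass parameter $\mph\gg\la$. The mass spectra of this strongly coupled theory have been obtained from Seiberg's duality and from Chernyak's dynamical scenario, with different results. We assume neither.

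Positivity, the exact condensates and asymptotic freedom give an upper bound on the $k$-th meson level. It equals the $k$-th singular value of the Hessian of the exact superpotential, times a constant calculable in perturbation theory. We evaluate the bound in all vacua. Wherever the dual quarks decouple as heavy, it coincides, up to logarithms, with the masses of Seiberg's dual mesons.

In particular, the QCD vacua contain a flavored state of mass $\lesssim\la(m_Q/\la)^{2-N_F/N_c}$. It lies far below the gluino condensate scale and is absent in the scenario. In all other vacua there are light $\Phi$-states of mass $\lesssim\la^2/\mph$. In ordinary SQCD we also obtain a lower bound, which confines the exponent of $m_Q$ in the meson mass to the interval $[\,2-N_F/N_c,\ N_F/N_c\,]$.

\tableofcontents

\section{Introduction}

We consider the direct $\Phi$-theory of \cite{ch}, with $\nd=N_F-N_c$ and $N_c<N_F<3N_c/2$:
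\begin{gather}
K=\Tr\Phi^\dagger\Phi+\Tr(Q^\dagger Q+\ov Q^{\,\dagger}\ov Q),\qquad
{\cal W}_{\rm matter}={\cal W}_\Phi+\Tr\ov Q(m_Q-\Phi)Q,\notag\\
{\cal W}_\Phi=\frac{\mph}{2}\Bigl[\Tr\Phi^2-\frac{1}{\nd}(\Tr\Phi)^2\Bigr].\label{direct}
\end{gather}
Here $\la$ is the scale of the gauge coupling and $m_Q\ll\la\ll\mph$. We write $M^i_j=\ov Q_jQ^i$, and $S=\lym^3$ is the gluino condensate. Ordinary SQCD is the limit $\mph\to\infty$. The condensates change their behavior at
\[
\mph\sim\mo=\la(\la/m_Q)^{(2N_c-N_F)/N_c}.
\]

Seiberg's dual \cite{S2} has $\nd$ colors, quarks $q,\ov q$ and elementary mesons $M$. As in \cite{ch}, we call these mesons mions and the fields $\Phi$ fions. After the fions are integrated out, the dual theory has
\begin{gather}
K=\Tr\frac{M^\dagger M}{\la^2}+\Tr(q^\dagger q+\ov q^{\,\dagger}\ov q),\qquad
\ov{\cal W}_{\rm matter}={\cal W}_M-\Tr\ov q\frac{M}{\la}q,\notag\\
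{\cal W}_M=m_Q\Tr M-\frac{1}{2\mph}\Bigl[\Tr M^2-\frac1{N_c}(\Tr M)^2\Bigr].\label{dual}
\end{gather}
It is IR free, so its spectrum is calculable.

There are two proposals for the spectrum of \eqref{direct}. According to Seiberg, it is the spectrum of \eqref{dual}. This is supported by anomaly matching, by the chiral ring, and by ${\cal N}=2$ SQCD with a small adjoint mass \cite{APS,CKM}. None of these tests controls the Kahler potential of \eqref{direct}, on which the masses depend.

Chernyak \cite{ch} instead calculated the spectrum within the scenario of \cite{ch3}, in which quarks are either heavy and confined or higgsed, and no further light solitons appear. He found two additional generations of fions below $\la$, and spectra parametrically different from those of \eqref{dual}. These conclusions are maintained in the review \cite{rev}.

The purpose of this article is to find what can be established about the spectrum without either hypothesis. We use three standard inputs, none of which specifies the dynamics below $\la$.

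(i) Gauge invariant operators obey locality and the spectral condition, and act in a Hilbert space with positive metric. The vacuum is supersymmetric.

(ii) The condensates have their exact holomorphic values, recalled in the Appendix. These values are common to both proposals. The derivative of a condensate with respect to a source is the zero momentum limit of the corresponding connected correlator.

(iii) At a fixed Euclidean momentum $P$ with $\la\ll P\ll\mph$, correlators are given by perturbation theory with power corrections in $\la/P$. This holds uniformly at small $m_Q$ and large $\mph$ in vacua with $|\langle M\rangle|\lesssim\la^2$. At still larger momenta, correlators have their canonical growth, up to logarithms.

Let $h_1\le h_2\le\dots$ be the singular values of the Hessian of the exact superpotential ${\cal W}_{\rm eff}(M)$. Our main result is that the $k$-th meson level of the direct theory satisfies
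\begin{equation}
\mu_k\ \le\ \frac{N_cP^2}{16\pi^2}\,h_k\,\bigl[1+O(\alpha(P))\bigr]\ \sim\ \la^2h_k,\qquad{\rm whenever}\quad h_k\la\ll1.\label{main}
\end{equation}
The ratio $P/\la$ is a fixed large number, and the fields are normalized at $P$. This differs from the normalization of \cite{ch} by constant factors only. Constants implied in $\sim$ and $\lesssim$ may depend on $N_c$, $N_F$ and $P/\la$, but not on $m_Q$ or $\mph$. Complex parameters enter mass estimates through their moduli.

The ingredients have a long history. Supersymmetric Dashen formulae are due to Veneziano \cite{V} and were developed in \cite{SV}. The supersymmetric K\"all\'en--Lehmann representation is discussed in \cite{Con}. Comparing a positive spectral integral with its short distance value is the method of QCD sum rules \cite{SVZ,Nar}, and our use of it is closest to the quark mass bounds of \cite{LRT}. Bounding a gap by a divergent susceptibility is familiar from critical phenomena \cite{F}. What is new here, to our knowledge, is the level-by-level bound \eqref{main} for chiral operators and its consequences at $N_F>N_c$.

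Section 2 contains the general inequalities. Sections 3--4 apply them at $\mph\ll\mo$ and sections 5--6 at $\mph\gg\mo$, each time with a comparison to the dual theory. Section 7 treats baryons and other gauge groups.

\section{Spectral inequalities in the direct theory}

\subsection{Positivity}

Let $O_a$ be gauge invariant chiral superfields with sources $\delta{\cal W}=j_aO_a$. Denote by $A_a$ the lowest component with its vacuum value subtracted, and by $F_a$ the highest component. For a vector $u$ put $A_u=u_aA_a$ and $F_u=u_aF_a$. The two-point functions have the representations
\begin{equation}
\begin{aligned}
\langle A_u^\dagger(x)A_u(0)\rangle&=\int u^\dagger d\rho(s)\,u\ \Delta_+(x;s),\\
\langle F_u(x)A_v(0)\rangle&=\int u^T d\tau(s)\,v\ \Delta_+(x;s).
\end{aligned}\label{KL}
\end{equation}
The matrix measure $\rho$ is positive, and we write $\rho_u=u^\dagger\rho u$. The measure $\tau$ has no definite phase, but it is bounded by $\rho$ as follows.

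Let $\cQ_\alpha$ be the supercharges and $\cD=\frac12\cQ_1\cQ_2$. On states of invariant mass $\sqrt s>0$, in the rest frame, $\cQ_\alpha=(2\sqrt s)^{1/2}b_\alpha$ with canonical fermionic oscillators $b_\alpha$. Hence $\cD=\sqrt s\,b_1b_2$. On massless states $\cD=0$. Therefore
\begin{equation}
\|\cD^\dagger\psi\|\le\sqrt s\,\|\psi\|\quad\text{for all }\psi,\qquad
\|\cD\psi\|=\sqrt s\,\|\psi\|\quad\text{if }\cQ_\alpha^\dagger\psi=0.\label{alg}
\end{equation}
Since $O_a$ is chiral, $\cQ^\dagger_\alpha A_u|0\rangle=0$. Also $F_u|0\rangle=\cD A_u|0\rangle$ up to a phase. So the state $F_u|0\rangle$ has spectral measure $s\,d\rho_u$, and by locality $F_u^\dagger|0\rangle$ has the same measure.

The second function in \eqref{KL} is the scalar product of $F_u^\dagger|0\rangle$ and $A_v|0\rangle$. The Cauchy--Schwarz inequality thus gives, for any functions $f,g\ge0$,
\begin{equation}
\Bigl|\int fg\ u^Td\tau\,v\Bigr|^2\le\int f^2\,s\,d\rho_u\ \int g^2\,d\rho_v.\label{CS}
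\end{equation}
In particular, $\tau$ has no contribution at $s=0$.

\subsection{The sum rule and the mass levels}

At Euclidean momentum $t=p^2$ the correlators are, up to subtraction polynomials,
\[
\Pi(t)=\int\frac{d\rho(s)}{s+t},\qquad G(t)=\int\frac{d\tau(s)}{s+t}.
\]
By (ii), the holomorphic susceptibility is
\begin{equation}
\chi_{ab}\equiv\frac{\partial\langle O_b\rangle}{\partial j_a}=\lim_{t\to0}G_{ab}(t).
\end{equation}

Let $n$ be the canonical dimension of $O_a$, so that $n=2$ for mesons. By power counting, the subtraction polynomials have degree at most $n-2$. Introduce the weight $w(s)=[P^2/(s+P^2)]^n$ and the matrix
\begin{equation}
Z=\frac{(-1)^{n-1}P^{2n}}{(n-1)!}\,\Pi^{(n-1)}(P^2)=\int w\,d\rho,\qquad z=\|Z\|.\label{Z}
\end{equation}
Let $R(t)$ be the Taylor polynomial of $G$ of degree $n-1$ at the point $P^2$, and put $r=\|R(0)\|$. Both $Z$ and $R$ are determined by the correlators at the large momentum $P$.

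Summing a geometric series gives the identity
\begin{equation}
G(t)-R(t)=\int\frac{d\tau(s)}{s+t}\Bigl(\frac{P^2-t}{s+P^2}\Bigr)^n,\label{id}
\end{equation}
in which the subtraction polynomial has cancelled. For $0\le t\le P^2$ the last factor is at most $w(s)$. Using \eqref{CS} and $\sqrt s/(s+t)\le1/(2\sqrt t)$, we obtain
\begin{equation}
\|G(p^2)-R(p^2)\|\le\frac{z}{2p},\qquad 0<p\le P.\label{eucl}
\end{equation}

Now split the integral in \eqref{id} at $s=E^2$ and let $t\to0$:
\begin{equation}
\chi=R(0)+\chi_{\le E}+\chi_{>E},\qquad \chi_{>E}=\int_{s>E^2}\frac{w\,d\tau}{s}.\label{split}
\end{equation}
For $E\ll P$ we have $w\simeq1$ below $E^2$, so $\chi_{\le E}$ is the contribution to $\chi$ of the states lighter than $E$.

Apply \eqref{CS} with $f=w^{1/2}s^{-3/4}$ and $g=w^{1/2}s^{-1/4}$ on $s>E^2$. Each factor on the right is then $\int_{s>E^2}w\,d\rho/\sqrt s$, which is at most $z/E$ for unit vectors. Hence
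\begin{equation}
\|\chi_{>E}\|\le z/E.\label{tail}
\end{equation}
Let $\chi_1\ge\chi_2\ge\dots$ be the singular values of $\chi$. A perturbation changes each singular value by at most its norm. So the $k$-th singular value of $\chi_{\le E}$ obeys
\begin{equation}
\sigma_k(\chi_{\le E})\ \ge\ \chi_k-r-\frac zE.\label{weyl}
\end{equation}

Define the level $\mu_k$ as the infimum of those $E$ for which the matrix $\rho\bigl((0,E^2]\bigr)$ has rank at least $k$. If the low spectrum consists of isolated poles, the $k$-th lightest massive chiral multiplet has mass at most $\mu_k$.

By \eqref{CS}, every null vector of $\rho\bigl((0,E^2]\bigr)$ is annihilated by $\chi_{\le E}$. The rank is therefore at least $k$ as soon as the right side of \eqref{weyl} is positive. This proves
\begin{equation}
\mu_k\ \le\ \frac{z}{\chi_k-r}\qquad{\rm if}\quad\chi_k>r.\label{level}
\end{equation}
As a check, a free field with ${\cal W}=mO^2/2$ has $\chi=-1/m$. For it $z\to1$ and $r\to0$ at large $P$, and \eqref{level} becomes an equality.

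Inequality \eqref{weyl} says more than \eqref{level}. If $\chi_k\ge4r$, then
\begin{equation}
\sigma_k(\chi_{\le E})\ge\chi_k/2\qquad{\rm at}\quad E=4z/\chi_k.\label{half}
\end{equation}
Thus the light states cannot be almost decoupled: they carry at least half of the susceptibility. Every upper bound below holds in this stronger sense too. In vacua with Nambu--Goldstone particles the continuum may start at $s=0$, and then \eqref{half} is the informative statement.

\subsection{Mesons}

Take $O_a=M^i_j$, whose source is the quark mass matrix. The one-loop correlator is $\Pi(t)=-(N_c/16\pi^2)\ln t$ times the unit matrix in flavor space. By (iii),
\begin{equation}
z=\frac{N_cP^2}{16\pi^2}\bigl[1+O(\alpha(P))\bigr]\sim\la^2,\qquad r\lesssim\la.\label{zr}
\end{equation}
The estimate of $r$ is dimensional and generous. The correlator $G$ is not invariant under $SU(N_F)_L$, so at momentum $P$ it arises only from $m_Q$, $1/\mph$ and the condensates.

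The susceptibility is $\chi=-H^{-1}$, where $H$ is the Hessian of ${\cal W}_{\rm eff}$, see the Appendix. Hence $\chi_k=1/h_k$, and \eqref{level} with \eqref{zr} gives \eqref{main}. The superpotential ${\cal W}_{\rm eff}$ is used here only to calculate condensates. It is not assumed to be a low energy Lagrangian.

The argument applies to each flavor channel separately. Suppose that in some channel, with Hessian eigenvalue $h$, a single multiplet saturates the sum rule. Let $|f_M|^2$ be its residue in $\rho$. For one multiplet \eqref{CS} is an equality, so its mass is
\begin{equation}
\mu(M)\simeq|f_M|^2\,|h|,\qquad |f_M|^2\lesssim\la^2.\label{pole}
\end{equation}
The dual theory corresponds to $|f_M|^2\sim\la^2$, up to logarithms.

\subsection{Fions}

Add a traceless source, $\delta{\cal W}=\mph\Tr(j\Phi)$, and shift $\Phi\to\Phi-j$. The superpotential becomes that of \eqref{direct} with $m_Q\to m_Q+j$, plus the term $-\frac12\mph\Tr j^2$. The change of the Kahler term produces only contact terms and terms suppressed by $1/\mph$ at momentum $P$.

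So, in a flavor adjoint channel, the operator $O=\mph\Phi$ has
\[
z\sim\la^2,\qquad R(t)=-\mph+O(\la),\qquad \chi=\chi_M-\mph,
\]
where $\chi_M$ is the meson susceptibility and we keep $n=2$. There are two consequences.

a) The term $-\mph$ cancels in $\chi-R(0)$. The bounds for adjoint mesons therefore hold also for the states created by $\Phi$.

b) By \eqref{eucl}, the chiral propagator of $\Phi$ is, in every vacuum,
\begin{equation}
G_\Phi(p^2)=-\frac1{\mph}\Bigl[1+O\Bigl(\frac{\la^2}{\mph\,p}\Bigr)\Bigr],\qquad p\lesssim\la.\label{fion}
\end{equation}
The fions act as a contact interaction throughout $\la^2/\mph\ll p\lesssim\la$.

In \cite{ch}, the second generation appears where the running mass $\mph/z_\Phi(p)$ equals $p$. There the propagator $-\mph/(\mph^2+z_\Phi^2p^2)$ differs from $-1/\mph$ by a factor of order one. The scale found in \cite{ch} is
\begin{equation}
\mu_o^{\rm str}=\la\Bigl(\frac{\la}{\mph}\Bigr)^{\nd/(5N_c-3N_F)}\gg\frac{\la^2}{\mph},
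\end{equation}
since the exponent is less than one for $N_F<3N_c/2$. This is incompatible with \eqref{fion}. The fions can become relevant only at or below $\la^2/\mph$.

\begin{center}{\large\bf The region $\la\ll\mph\ll\mo$}\end{center}

\section{Unbroken flavor symmetry, L- and S-vacua}

\subsection{Direct theory}

The Hessian has one eigenvalue $h_{\rm adj}$ on the $N_F^2-1$ adjoint mesons and one eigenvalue $h_{\rm sing}$ on the singlet. They are given in \eqref{hunb}. In L-vacua $m_Q/\langle M\rangle\ll1/\mph$, while in S-vacua $m_Q/\langle M\rangle\simeq-\nd/(N_c\mph)$. Therefore
\begin{equation}
\begin{aligned}
{\rm L:}&\quad h_{\rm adj}\simeq h_{\rm sing}\simeq-\frac{2N_c-N_F}{N_c\,\mph},\\
{\rm S:}&\quad h_{\rm adj}\simeq-\frac1{\mph},\qquad h_{\rm sing}\simeq\frac{\nd}{N_c\,\mph}.
\end{aligned}
\end{equation}
In both cases $|h|\la\ll1$, so \eqref{main} applies. For the spectrum this means:

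1) All $N_F^2$ meson levels have masses
\begin{equation}
\mu(M)\lesssim\la^2/\mph.\label{LS}
\end{equation}

2) The adjoint fions create states obeying the same bound. The existence of light $\Phi$-particles, obtained in \cite{ch} from the scenario, thus follows without it.

\subsection{Dual theory}

In both types of vacua the mions have masses $\sim\la^2/\mph$, up to logarithms (sections 2.2 and 3.2 of \cite{ch}). They saturate \eqref{LS}.

In L-vacua, the third generation of \cite{ch} also has mass $\sim\la^2/\mph$. The mismatch of 't Hooft triangles found there at scales between the quark pole mass and $\mu_o^{\rm str}$ required effectively massless fions in that interval. The whole interval lies above $\la^2/\mph$, so \eqref{fion} removes this source of mismatch. In S-vacua the third generation of \cite{ch} is lighter than $\la^2/\mph$, and an upper bound cannot exclude it.

\section{Broken flavor symmetry, Lt, br2 and special vacua}

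\subsection{Direct theory}

Here $U(N_F)\to U(n_1)\times U(n_2)$, with condensates $M_1\ne M_2$. We use only block diagonal sources, which do not act along the Nambu--Goldstone directions. Let $a$ label the block with the larger condensate and $b$ the other block, and put $\xi=|M_a/M_b|\ge1$.

By \eqref{hbr}, the Hessian eigenvalue on the adjoint of $SU(n_a)$ is at most $2/\mph$ in modulus. On the adjoint of $SU(n_b)$ it is at most $2\xi/\mph$.

The two singlets have the $2\times2$ Hessian \eqref{hsing}. Both entries of its column $a$ are $O(1/\mph)$, so its smaller singular value is $O(1/\mph)$. All its entries are $O(\xi/\mph)$, and so is its larger singular value. Thus, in every vacuum with broken flavor symmetry,
\begin{equation}
n_a^2\ \text{levels have}\ \ \mu\lesssim\frac{\la^2}{\mph},\qquad
n_b^2\ \text{further levels have}\ \ \mu\lesssim\xi\,\frac{\la^2}{\mph}.\label{br}
\end{equation}
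The second statement holds when $\xi\la\ll\mph$. In the present region:

1) In Lt-vacua $\xi\sim1$.

2) In br2-vacua $a=2$ and $\xi\sim(\mo/\mph)^{N_c/(n_2-N_c)}$.

3) In special vacua $a=2$ and $\xi\sim(\mo/\mph)^{N_c/(2N_c-N_F)}$.

\subsection{Dual theory}

When all dual quarks decouple as heavy, the remaining Lagrangian has $K=\Tr M^\dagger M/\la^2$, up to logarithms, and superpotential ${\cal W}_{\rm eff}(M)$. Its masses are $\la^2h_k$, which is the right side of \eqref{main}. In br2 and special vacua one has in this phase
\[
\mu(M^2_2)\sim\la^2/\mph,\qquad\mu(M^1_1)\sim\xi\la^2/\mph,
\]
see sections 5.2 and 6.2 of \cite{ch}. Both bounds in \eqref{br} are saturated.

At smaller $\mph$ the dual quarks $q_1,\ov q^{\,1}$ are higgsed. Then $M^2_2$ still saturates the first bound, while the states in the other block lie below the second.

\begin{center}{\large\bf The region $\mph\gg\mo$}\end{center}

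\section{Unbroken flavor symmetry, QCD vacua}

\subsection{Direct theory}

Here $\langle M\rangle\simeq S/m_Q$ and $S\simeq(\la^{3N_c-N_F}m_Q^{N_F})^{1/N_c}$. From \eqref{hunb},
\[
h_{\rm adj}\simeq\frac{m_Q^2}{S}\sim\frac1{\mo},\qquad h_{\rm sing}\simeq-\frac{N_c}{\nd}\,\frac{m_Q^2}{S}.
\]
Hence there is a flavor adjoint state with
\begin{equation}
\mu(M)\ \le\ \frac{N_c}{16\pi^2}\,\frac{|m_Q(P)|^2P^2}{|S|}\bigl[1+O(\alpha(P))\bigr]\ \sim\ \la\Bigl(\frac{m_Q}{\la}\Bigr)^{\frac{2N_c-N_F}{N_c}}.\label{qcd}
\end{equation}
The singlet obeys the same bound multiplied by $N_c/\nd$. Comparing with the gluino condensate,
\begin{equation}
\frac{\mu(M)}{\lym}\lesssim\Bigl(\frac{m_Q}{\la}\Bigr)^{\frac{2(3N_c-2N_F)}{3N_c}}\ll1.\label{sep}
\end{equation}
The exponent changes sign at $N_F=3N_c/2$. Below this value, the direct theory must contain states parametrically lighter than $\lym$.

The lightest flavored states in section 7.1 of \cite{ch} are of two kinds. The third generation fions have mass $(\la^2/\mo)(\mph/\mo)$. The hadrons made of heavy quarks have mass $\sim\la(m_Q/\la)^{\nd/N_c}$. Both are parametrically above \eqref{qcd} for all $\mph\gg\mo$. The scenario therefore misses a state that the theory must have.

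\subsection{Direct theory at $\mph=\infty$: the lower bound}

In ordinary SQCD the adjoint meson is the divergence of a flavor current multiplet. This bounds its mass from the other side.

Let $T$ be a traceless Hermitian flavor matrix with $\Tr T^2=1$. Put $A_T=\ov QTQ$, and let $J_T=Q^\dagger TQ$ be the lowest component of the current superfield. The Konishi identity \cite{K} has no anomaly for traceless $T$. Up to a phase it reads
\[
\cD^\dagger J_T|0\rangle=m_QA_T|0\rangle.
\]
Let $\rho$ and $\rho_J$ be the spectral measures of $A_T$ and $J_T$. The first relation in \eqref{alg} gives
\begin{equation}
|m_Q|^2\,d\rho(s)\le s\,d\rho_J(s).\label{ward}
\end{equation}
The correlator of $J_T$ has the same one-loop value as that of $A_T$. So, by (iii),
\[
z_J\equiv\int w\,d\rho_J=\frac{N_cP^2}{16\pi^2}\bigl[1+O(\alpha(P))\bigr].
\]
From \eqref{CS} and \eqref{ward},
\begin{equation}
|\chi_{\le E}|\le\int_{0<s\le E^2}\frac{w\,d\rho}{\sqrt s}\le\frac{1}{|m_Q|^2}\int_{s\le E^2}\sqrt s\,w\,d\rho_J\le\frac{E\,z_J}{|m_Q|^2}.\label{low}
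\end{equation}

The exact value is $\chi=-S/m_Q^2$, which is the supersymmetric Dashen relation \cite{V,SV}. Fix a number $C>2$ and set
\[
E_-=\frac{|S|}{Cz_J},\qquad E_+=\frac{Cz\,|m_Q|^2}{|S|}.
\]
By \eqref{low}, the states below $E_-$ contribute at most $|\chi|/C$. By \eqref{tail}, so do the states above $E_+$. Also $r/|\chi|\to0$ as $m_Q\to0$. Hence all of $\chi$, except a fraction $2/C+o(1)$, comes from states with
\begin{equation}
\la\Bigl(\frac{m_Q}{\la}\Bigr)^{1+\nd/N_c}\ \lesssim\ \mu(M)\ \lesssim\ \la\Bigl(\frac{m_Q}{\la}\Bigr)^{1-\nd/N_c}.\label{window}
\end{equation}
The exponent of the meson mass is thus fixed to within $\nd/N_c$, and it tends to one as $N_F/N_c\to1$. The lower bound refers to the states that carry the sum rule. It does not exclude lighter states coupled very weakly to $M$.

These inequalities alone cannot narrow \eqref{window}. A single pole of any mass $\mu$ inside the window, with residue $|\chi|\mu$, satisfies all of them.

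\subsection{Dual theory}

The mions have mass $\sim\la(m_Q/\la)^{(2N_c-N_F)/N_c}$, up to logarithms (section 7.2 of \cite{ch}). This is the upper end of \eqref{window}. The exponent in \eqref{qcd} therefore cannot be improved unless the duality fails.

In \cite{ch}, the presence of these states below $\lym$ in the dual theory was counted as a difference between the two theories. By \eqref{sep}, the direct theory has such states as well.

\section{Broken flavor symmetry, br1, br2 and special vacua}

\subsection{Direct theory}

The larger condensate is now $\sim m_Q\mph$, so we require $\mph\lesssim\la^2/m_Q$. The bounds \eqref{br} apply unchanged.

1) In br1-vacua $a=1$ and $\xi\sim(\mph/\mo)^{N_c/(N_c-n_1)}$. This includes the special vacua, $n_1=\nd$. The bounds become
\begin{equation}
\mu(M^1_1)\lesssim\frac{\la^2}{\mph},\qquad
\mu(M^2_2)\lesssim\la\Bigl(\frac{m_Q}{\la}\Bigr)^{\frac{2N_c-N_F}{N_c-n_1}}\Bigl(\frac{\mph}{\la}\Bigr)^{\frac{n_1}{N_c-n_1}},\label{br1}
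\end{equation}
the second one whenever its right side is $\ll\la$.

2) In br2-vacua the indices 1 and 2 are interchanged.

\subsection{Dual theory}

As long as the dual quarks decouple at weak coupling, the mion masses are the right sides of \eqref{br1}, up to logarithms (section 9 of \cite{ch}).

\section{Baryons and other gauge groups}

\subsection{Baryons at $N_F=N_c+1$}

Let $B_i$ be the baryon made of all flavors except the $i$-th, and let $\chi_B$ be the susceptibility of the pair $B_i,\ov B^{\,i}$. We first calculate it in SQCD with unequal masses $m_l$ and condensates $M_l=S/m_l$.

The symmetry $U(1)^{N_F}\times U(1)_R$ restricts $\chi_B$ to a single monomial in the $m_l$ and $\la$, so it may be calculated at weak coupling. Make flavor $i$ very heavy, and make one other flavor $j$ much heavier than the remaining $N_c-1$. These $N_c-1$ flavors break the color group completely, and $B_i$ is linear in the surviving component of $Q^j$. Tree level exchange of this component gives
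\begin{equation}
\chi_B=-\frac1{m_j}\prod_{l\ne i,j}M_l=-\frac1S\prod_{l\ne i}M_l=-\frac{\la^{2N_c-1}}{M_i}.
\end{equation}
This agrees with the superpotential of \cite{S1}. The same formula holds in the $\Phi$-theory, because $\Phi$ has no baryon number and is not shifted at first order in the baryon sources.

We use section 2.2 with $n=N_c$. By (iii), $z\sim\la^{2N_c-2}$ and $r\lesssim\la^{2N_c-3}$. In every vacuum with $|M_i|\ll\la^2$, inequality \eqref{level} then gives a state with the quantum numbers of $B_i$ and
\begin{equation}
\mu(B_i)\lesssim|M_i|/\la.
\end{equation}
The right side is the mass term of the corresponding baryon in Seiberg's description.

\subsection{Other gauge groups}

Take any simple gauge group with dual Coxeter number $T_G$. Let the quarks have total index $T_Q$, with $T_G<T_Q<2T_G$, and a common mass term $m_QO$. The vacua of the low energy SYM theory have ${\cal W}=T_GS$, where $S^{T_G}=\la^{3T_G-T_Q}m_Q^{T_Q}$. Therefore
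\[
\chi=\frac{\partial^2{\cal W}}{\partial m_Q^2}=\frac{T_Q(T_Q-T_G)}{T_G}\,\frac{S}{m_Q^2}.
\]
The quarks have the positive anomaly free R-charge $1-T_G/T_Q$. So all chiral condensates vanish as $m_Q\to0$, and (iii) is the same assumption as before. Inequality \eqref{level} gives
\begin{equation}
\mu_1\lesssim\la(m_Q/\la)^{2-T_Q/T_G}.
\end{equation}
This is parametrically below $S^{1/3}$ whenever $T_Q<3T_G/2$, and no dual description is needed. For example, $F_4$ with four ${\bf 26}$'s has $T_G=9$ and $T_Q=12$. Its gap is $\lesssim m_Q^{2/3}\la^{1/3}$, while $S^{1/3}\sim m_Q^{4/9}\la^{5/9}$.

\section{Conclusions}

We have derived bounds on the spectrum of the strongly coupled theory \eqref{direct} in all its vacua, using only (i)--(iii).

The meson levels lie at or below the masses of a Wess--Zumino model with the exact superpotential and a canonical Kahler term. Wherever the dual quarks decouple as heavy, these are the masses of Seiberg's mions, up to logarithms. In ordinary SQCD the meson mass is bounded on both sides by \eqref{window}.

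Of the results of \cite{ch}, the existence of light $\Phi$-states is confirmed in all vacua other than the QCD ones, with masses $\lesssim\la^2/\mph$. The second generation at $\mu_o^{\rm str}$ and the spectrum of the QCD vacua are incompatible with (i)--(iii).

This is not a proof of the duality. We have not shown that the upper bounds are attained, which by \eqref{pole} would require a lower bound on the meson residue. The lower bound in \eqref{window} has been obtained only at $\mph=\infty$. The method also says nothing about gluonia, or about the scale of the dual quarks at $N_F>N_c+1$.

\appendix
\section{Condensates and susceptibilities}

\subsection{Condensates}

The condensates follow from holomorphy and the Konishi anomaly \cite{K,S1}. They are the stationary points of
\begin{equation}
{\cal W}_{\rm eff}(M)={\cal W}_M-\nd S,\qquad S=\Bigl(\frac{\det M}{\la^{3N_c-N_F}}\Bigr)^{1/\nd},
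\end{equation}
with ${\cal W}_M$ from \eqref{dual}. Each eigenvalue $M_i$ obeys
\begin{equation}
m_Q+\frac{\Tr M}{N_c\,\mph}-\frac{M_i}{\mph}-\frac{S}{M_i}=0.\label{vac}
\end{equation}
This is a quadratic equation for $M_i$, so there are at most two different eigenvalues. When there are two, $M_1M_2=\mph S$.

We quote the solutions from the Appendix of \cite{ch}, see also \cite{CKM}. Take $n_1\le n_2$ and put $M_L=\la^2(\la/\mph)^{\nd/(2N_c-N_F)}$.

At $\mph\ll\mo$:

a) L-vacua: $M\sim M_L\gg m_Q\mph$.

b) S-vacua: $M\simeq-N_cm_Q\mph/\nd$.

c) Lt-vacua: $M_1\sim M_2\sim M_L$.

d) br2-vacua, $n_2>N_c$: $M_2\sim m_Q\mph$ and $M_1/M_2\sim(\mph/\mo)^{N_c/(n_2-N_c)}$.

e) Special vacua, $n_1=\nd$ and $n_2=N_c$: $M_1\sim m_Q\mph$ and $M_2\sim M_L$.

At $\mph\gg\mo$:

f) QCD vacua: $M\simeq\la^2(m_Q/\la)^{\nd/N_c}$.

g) br1 and special vacua: $M_1\sim m_Q\mph$ and $M_2/M_1\sim(\mo/\mph)^{N_c/(N_c-n_1)}$.

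h) br2-vacua, $n_2<N_c$: as in g), with 1 and 2 interchanged.

\subsection{Susceptibilities}

Varying the stationarity condition with respect to the mass matrix gives $\delta m+H\,\delta M=0$, so $\chi=-H^{-1}$. Expanding $S$ to second order in $\delta=\delta M$, we find
\begin{equation}
H(\delta,\delta)=S\Bigl[\Tr(M^{-1}\delta)^2-\frac{(\Tr M^{-1}\delta)^2}{\nd}\Bigr]-\frac1{\mph}\Bigl[\Tr\delta^2-\frac{(\Tr\delta)^2}{N_c}\Bigr].
\end{equation}
Singular values are taken with respect to the norm $\Tr\delta^\dagger\delta$.

With unbroken flavor symmetry, \eqref{vac} gives $S/M^2=m_Q/M+\nd/(N_c\mph)$. Hence
\begin{equation}
h_{\rm adj}=\frac{m_Q}{M}-\frac{2N_c-N_F}{N_c\,\mph},\qquad
h_{\rm sing}=-\frac{N_c}{\nd}\,\frac{m_Q}{M}-\frac{2N_c-N_F}{N_c\,\mph}.\label{hunb}
\end{equation}

With broken flavor symmetry, the eigenvalue on the off-diagonal blocks is $S/(M_1M_2)-1/\mph=0$. These are the Nambu--Goldstone directions. On the adjoints of $SU(n_1)$ and $SU(n_2)$ the eigenvalues are
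\begin{equation}
h^{(1)}=\frac1{\mph}\Bigl(\frac{M_2}{M_1}-1\Bigr),\qquad h^{(2)}=\frac1{\mph}\Bigl(\frac{M_1}{M_2}-1\Bigr).\label{hbr}
\end{equation}
On the two normalized singlets,
\begin{equation}
H_{ij}=h^{(i)}\delta_{ij}+\frac{\sqrt{n_in_j}}{\mph}\Bigl(\frac1{N_c}-\frac{M_1M_2}{\nd\,M_iM_j}\Bigr),\qquad i,j=1,2.\label{hsing}
\end{equation}

\end{document}
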